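\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}[section]
\newcommand{\step}[1]{\par\smallskip\textit{#1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}

\title{Hadwiger's Conjecture for Squares of Planar Graphs\\ of Large Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandran, Issac and Zhou proved Hadwiger's conjecture for squares of $2$-trees and asked about squares of planar graphs and of $k$-trees. We prove the conjecture for squares of all planar graphs of sufficiently large maximum degree. This follows from a stronger result: if $G$ has genus at most $g$, then every induced subgraph of $G^2$ whose chromatic number $\chi$ is large in terms of $g$ has a clique minor of order $\chi$. From the recent counterexamples to the general conjecture we also deduce that, for every sufficiently large fixed $k$, it fails for squares of $k$-trees of arbitrarily large maximum degree.
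\end{abstract}

\section{Introduction}

The \emph{Hadwiger number} $\eta(G)$ of a graph $G$ is the largest number of disjoint, pairwise adjacent, connected vertex sets in $G$. Such sets are the \emph{branch sets} of a clique minor. As usual, $\chi(G)$ is the chromatic number and $\Delta(G)$ the maximum degree.

\begin{conjecture}[Hadwiger \cite{Had}]
Every graph $G$ satisfies $\eta(G)\ge\chi(G)$.
\end{conjecture}

The conjecture holds when $\chi(G)\le 6$ \cite{RST}, for line graphs of multigraphs \cite{RS}, and for quasi-line graphs \cite{CF}. In 2026 it was disproved by OpenAI \cite{OAI}, while Norin and Steiner \cite{NS} proved it up to a constant factor. It remains to find out which natural classes satisfy the exact inequality.

The \emph{square} $G^2$ is obtained from $G$ by joining all pairs of vertices at distance two. A \emph{$k$-tree} is built from $K_k$ by repeatedly joining a new vertex to a $k$-clique. Chandran, Issac and Zhou \cite{CIZ} proved the conjecture for squares of $2$-trees. As further cases they proposed squares of $k$-trees for fixed $k\ge3$ and squares of planar graphs. We know of no earlier result on either question; for squares of subdivisions see \cite{BCFN}. Our first result has a short proof and answers the first question for large $k$.

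\begin{theorem}\label{thm:ktree}
For every sufficiently large $k$ there are $k$-trees $T$ of arbitrarily large maximum degree with $\chi(T^2)\ge\frac43\eta(T^2)$.
\end{theorem}

Every $2$-tree is planar. Our main result replaces $2$-trees by all graphs on a fixed orientable surface, provided that the chromatic number is large.

\begin{theorem}\label{thm:main}
For every $g\ge0$ there is $k_0$ with the following property. If $G$ has genus at most $g$, then every induced subgraph $H$ of $G^2$ with $\chi(H)\ge k_0$ satisfies $\eta(H)\ge\chi(H)$.
\end{theorem}

A \emph{map graph} is the subgraph of the square of a planar bipartite graph induced by one side of the bipartition \cite{CGP}.

\begin{corollary}\label{cor:planar}
There is a constant $k_0$ such that Hadwiger's conjecture holds for the square of every planar graph of maximum degree at least $k_0$, and for every map graph of chromatic number at least $k_0$. Moreover, $\chi(G^2)\le\max\{\eta(G^2),k_0\}$ for every planar graph $G$.
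\end{corollary}

By Theorem~\ref{thm:ktree}, Theorem~\ref{thm:main} does not extend to all proper minor-closed classes.

Coloring squares of planar graphs has mostly been studied in terms of $\Delta$. Havet, van den Heuvel, McDiarmid and Reed \cite{HHMR} proved $\chi(G^2)\le(\frac32+o(1))\Delta$, and Amini, Esperet and van den Heuvel \cite{AEH} extended this to surfaces. Lu and Wang \cite{LW} recently obtained Wegner's conjectured bound $\lfloor3\Delta/2\rfloor+1$ for large $\Delta$. These bounds do not imply Corollary~\ref{cor:planar}, since $\eta(G^2)$ can be as small as $\Delta+1$. Cliques do not suffice either: already for $2$-trees, the ratio of $\chi(G^2)$ to the clique number can approach $3/2$ \cite{CIZ}.

From \cite{HHMR,AEH} we take the idea that the hard part of a planar square resembles the line graph of a multigraph. From Reed and Seymour \cite{RS} we take the idea of reducing along a small cut between two cliques. The main work is to handle the vertices outside the line graph without spending an extra color.

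Graphs are finite and simple unless stated otherwise, and multigraphs are loopless. We omit inessential rounding. Theorems~\ref{thm:ktree} and~\ref{thm:main} are proved in Sections~\ref{sec:ktree} and~\ref{sec:main}, and Corollary~\ref{cor:planar} in Section~\ref{sec:cor}. The last section says what remains open.

\section{Proof of Theorem \ref{thm:ktree}}\label{sec:ktree}

A matching is \emph{connected} if every two of its edges are joined by an edge. It is proved in \cite{OAI} that there are graphs of arbitrarily large order $m$ with no three independent vertices in which every connected matching has fewer than $m/100$ edges. Fix such a graph $G$ with $m\ge100$, and let $k\ge|E(G)|$. We adapt the split graph construction of \cite{CIZ}.

Start with a $k$-clique $C$ containing a vertex $v_e$ for each $e\in E(G)$. For each $x\in V(G)$, begin with $C$ as the current clique. Repeatedly join a new vertex to the current clique and let it replace a vertex of $C$ in that clique, until we reach a $k$-clique $Q_x$ with $Q_x\cap C=\{v_e:e\ni x\}$. Then join a set $B_x$ of $N$ new vertices to $Q_x$. Let $T$ be the resulting $k$-tree and $B=\bigcup_xB_x$. At most $k(m+1)$ vertices lie outside $B$.

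\step{Claim 1:} $\chi(T^2)\ge Nm/2$.

Distinct vertices of $B_x$ and $B_y$ are adjacent in $T^2$ exactly when $Q_x$ meets $Q_y$, that is, when $x=y$ or $xy\in E(G)$. So $T^2[B]$ has no three independent vertices.

\step{Claim 2:} $\eta(T^2)\le 3Nm/8$ for large $N$.

Given a clique minor, consider the branch sets that lie in $B$ and have at most two vertices. They project to vertices and edges of $G$, any two of which intersect or are adjacent. Take a maximal disjoint family of these projections. Pairing up its single vertices gives a connected matching, so the family covers at most $m/50+1\le0.03m$ vertices. Every projection meets these vertices, so there are at most $0.03Nm$ such branch sets. Hence $\eta(T^2)\le Nm/3+0.02Nm+k(m+1)$.

The two claims prove the theorem, since $\Delta(T)\ge N$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Prelude}

We call the vertices of a multigraph $M$ \emph{nodes}, and identify its edges with the vertices of its line graph $L(M)$. The \emph{star} $E(a)$ is the set of edges at $a$, and $d(a)=|E(a)|$. A \emph{class} is a maximal set of parallel edges, and $\mu(ab)$ is the number of edges between $a$ and $b$. We write $e(A)$ for the number of edges inside a node set $A$. A vertex of a graph is \emph{bisimplicial} if its neighborhood is a union of two cliques. A vertex set $X$ is \emph{linked} to $Q$ if there are $|X|$ disjoint paths from $X$ to $Q$.

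Besides the theorems of Menger, Hall and K\H{o}nig, we use the following results.
\begin{itemize}
\item[(A)] A vertex-critical $k$-chromatic graph with connected complement has at least $2k-1$ vertices (Gallai \cite{Gal}).
\item[(B)] Every multigraph $M$ satisfies $\eta(L(M))\ge\chi(L(M))$ \cite{RS}.
\item[(C)] Suppose that all degrees of $M$ are even and $A$ is a set of nodes. Then $M$ has $\frac12\sum_{a\in A}p_a$ edge-disjoint paths, each joining two nodes of $A$, where $p_a$ is the largest number of edge-disjoint paths from $a$ to $A\setminus\{a\}$ (Lov\'asz and Cherkassky; see \cite{Sch}).
\item[(D)] If every two nodes of $A$ are joined by $26k$ edge-disjoint paths, then $M$ has $k$ edge-disjoint trees containing $A$ (Lau \cite{Lau}).
\item[(E)] Suppose that $\Delta(M)\le k$, that $M$ is not $k$-edge-colorable, and that $M-x$ is $k$-edge-colored. Grow a tree from $x$ by adding pendant edges, each with a color missing at an earlier node. Suppose that all edges of the tree share a node, or that they form a path in the order of their addition. If all its nodes have degree less than $k$ in $M$, then no color is missing at two of them (Vizing's fans and Kierstead's paths; see \cite{SSTF}).
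\item[(F)] For nonnegative edge weights there are a set of \emph{essential} nodes and a laminar family of odd node sets of size at least three, called \emph{blossoms}, as follows. Every edge of positive weight has an essential end or lies inside a blossom. Every matching of maximum weight covers all essential nodes and has $(|A|-1)/2$ edges inside each blossom $A$. (This is complementary slackness in Edmonds' matching theorem; see \cite{Sch}.)
\item[(G)] An $n$-vertex graph of genus $g$ can be made planar by deleting $O(\sqrt{gn})$ vertices \cite{DV}.
\end{itemize}

The plan is as follows. We seek a $t$-coloring of a $K_{t+1}$-minor free graph. We first find one when the graph is a line graph apart from $\varepsilon t$ vertices (Lemma~\ref{lem:near}). We then show that a minimal obstruction inside a square is a line graph apart from a small proportion of its vertices (Lemma~\ref{lem:structure}). This disposes of obstructions of order at most a small multiple of $t^2$. In a larger obstruction we pass to a typical region and recolor it.

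\subsection{A few lemmas on multigraphs}

In Lemmas~\ref{lem:three}--\ref{lem:regions}, $M$ is a multigraph such that $L(M)$ has no $K_{t+1}$-minor. In particular $\Delta(M)\le t$.

\begin{lemma}\label{lem:three}
Suppose that $M$ has at most $N$ classes of odd size. Let $u,a,b$ be distinct nodes. If $u$ is joined to $a$ by $p$ edge-disjoint paths and to $b$ by $q$ edge-disjoint paths, then $p+q/2\le t+3N/2$.
\end{lemma}
\begin{proof}
Delete one edge from each odd class and apply (C) to $\{u,a,b\}$. We get at least $p+q/2-3N/2$ paths. Any two share an end, so they are branch sets in $L(M)$.
\end{proof}

\begin{lemma}\label{lem:odd}
Suppose that all classes of $M$ are even, and that any three nodes span at most $(1-\rho)t$ edges, where $0<\rho\le1/10$. Then $e(A)\le t(|A|-1)/2-\rho t$ for every odd set $A$ of at least three nodes.
\end{lemma}
\begin{proof}
Take a minimal violating set $A$, so $|A|\ge5$, and work in $M[A]$. Order its nodes $a_1,a_2,\dots$ by decreasing degree and put $f_i=t-d(a_i)$. Then $f_2+3f_3\le\sum_if_i<1.2t$. Since $f_2\le f_3$, this gives $f_2+f_3/2<t/2$, that is, $d(a_2)+d(a_3)/2>t$. By Lemma~\ref{lem:three}, for some $i\in\{2,3\}$ a minimum edge cut between $a_1$ and $a_i$ is smaller than both degrees. So its odd side $A'$ has at least three nodes.

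Identify $A'$ to one node and delete loops. The line graph of the result is a minor of $L(M)$, because the cut edges extend to edge-disjoint paths ending at a common node of $A'$. By (B) it is $t$-colorable, so $e(A)-e(A')\le t|A\setminus A'|/2$. Hence $A'$ also violates the bound, a contradiction.
\end{proof}

The next proof uses the familiar crossing argument for planar grid minors; compare \cite{RST2}.

\begin{lemma}\label{lem:regions}
Let $M$ be planar with all classes even, and let $t\ge4$ and $m\ge1$. The nodes can be partitioned into $O(1+|E(M)|/(mt))$ sets, called \emph{regions}, each of degree sum at most $mt$ and each left by at most $24t$ edges.
\end{lemma}
\begin{proof}
View $M$ as two copies of a multigraph $M_0$, and suppose first that $M_0$ is connected. Call a node set $R$ \emph{good} if $|R|=1$, or if at most $6t$ edges of $M_0$ leave $R$ and $M_0-R$ is connected or empty. We claim that a good set with $|R|\ge2$ splits into two nonempty good sets.

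If at most $5t$ edges leave $R$, split off one node, chosen adjacent to $M_0-R$ if that is nonempty. If $M_0[R]$ is disconnected, split off a component. Otherwise contract $M_0-R$ to a node, and divide the edges around it into consecutive intervals $I_1,\dots,I_4$, each of size greater than $t$. A path through $R$ from $I_1$ to $I_3$ meets every such path from $I_2$ to $I_4$ in $R$. If both kinds had $t+1$ edge-disjoint members, we could place the two families in different copies of $M_0$ and pair them up, obtaining a $K_{t+1}$-minor in $L(M)$.

So we may assume that there is a partition $R=R_1\cup R_3$ for which the edges between $R_1$ and $R_3$, the edges of $I_1$ at $R_3$, and the edges of $I_3$ at $R_1$ number at most $t$ in total. Minimize this total. Both parts are nonempty and are left by fewer edges than $R$. By minimality, every component of either part is adjacent to $M_0-R$. Thus both parts are good.

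Treating components separately, we obtain a rooted binary tree whose leaves are the nodes of $M$, such that at most $12t$ edges of $M$ leave the set of leaves below any tree vertex. Repeatedly mark a lowest tree vertex whose leaves, excluding those below earlier marks, have degree sum greater than $mt$. Then mark all lowest common ancestors of marked vertices. There are $O(|E(M)|/(mt))$ marks. After deleting them, the leaves in each component form a set $R\setminus R'$, where $R$ is the leaf set of a subtree and $R'$ is empty or another such set. These are the regions.
\end{proof}

\begin{lemma}\label{lem:weights}
For every $N$ there is $C(N)$ with the following property. Let $M$ have at most $N$ nodes, let $x\in E(M)$, and let $B_1,\dots,B_k$ be node sets. Suppose that $M-x$ can be partitioned into matchings $M_1,\dots,M_k$ with $M_c$ avoiding $B_c$, but $M$ cannot. Then there are nonnegative edge weights $w$ with $w(x)>0$ such that, for all but $C(N)$ indices $c$, the matching $M_c$ has maximum weight among matchings avoiding $B_c$.
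\end{lemma}
\begin{proof}
Regard matchings as $0$--$1$ vectors indexed by classes. A \emph{type} is a pair $(B,P)$, where $P$ is a matching avoiding the node set $B$. By Farkas' lemma, every family of types satisfies one of two alternatives.
\begin{itemize}
\item Some $w\ge0$ with $w(x)>0$ makes $P$ optimal for $B$, for every type $(B,P)$ in the family.
\item Some nonnegative integer combination of vectors $P'-P$, with $(B,P)$ in the family and $P'$ a matching avoiding $B$, is nonnegative and is positive on the class of $x$.
\end{itemize}
There are finitely many such situations on $N$ nodes, so the sum of the coefficients can be bounded by some $C_0(N)$. Consider the types that occur at least $C_0(N)$ times among the pairs $(B_c,M_c)$. In the second alternative we could make the indicated replacements and cover all of $M$. So the first holds.
\end{proof}

\subsection{Graphs close to line graphs}

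\begin{lemma}\label{lem:small}
Let $H$ have no $K_{t+1}$-minor, and let every vertex outside a set $I$ be bisimplicial. If $|V(H)|+|I|\le2t$, then $H$ is $t$-colorable.
\end{lemma}
\begin{proof}
Otherwise take a vertex-critical $(t+1)$-chromatic induced subgraph. It is a join of vertex-critical graphs with connected complements. By (A) there are at least $2(t+1)-|V(H)|\ge|I|+2$ factors, so two of them avoid $I$. Every factor therefore lies in the neighborhood of a bisimplicial vertex and is perfect. A perfect vertex-critical graph is complete, so $H$ contains $K_{t+1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:near}
There is an absolute constant $\varepsilon>0$ with the following property. Let $H$ have no $K_{t+1}$-minor, and let $H-I=L(M)$, where $|I|\le\varepsilon t$ and $M$ has at most $\varepsilon t$ classes. If every vertex outside $I$ is bisimplicial in $H$, then $H$ is $t$-colorable.
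\end{lemma}
\begin{proof}
Take a counterexample with fewest vertices; it is vertex-critical. Write $\alpha\lesssim\beta$ if $\alpha\le\beta+O(\varepsilon t)$, with an absolute implied constant. By Lemma~\ref{lem:small}, $|E(M)|\gtrsim2t$.

\step{Claim:} Any two nodes $a,b$ are joined by at least $\min\{d(a),d(b)\}-\varepsilon t$ edge-disjoint paths.

Otherwise a minimum set $X$ separating $E(a)$ from $E(b)$ in $H$ is smaller than both stars. Partition $V(H)\setminus X$ into sets $Y\supseteq E(a)\setminus X$ and $Z\supseteq E(b)\setminus X$ with no edges between them. Link $X$ to $E(b)$ in $H[X\cup Z]$. Contracting the paths shows that the graph $H_Y$, obtained from $H-Z$ by making $X$ a clique, is a minor of $H$.

We check that $H_Y$ satisfies the hypotheses. Let $I_Y$ consist of $I\setminus Z$ and the vertices of $X$ whose paths meet $I\cap Z$. Then $|I_Y|\le|I|$. Each $x\in X\setminus I_Y$ shares a node with an edge of $M$ in $Z$. Since $x$ is bisimplicial, its neighbors in $Y$ form a clique, so it is bisimplicial in $H_Y$. Identify all nodes incident with edges in $Z$, delete the edges in $Z\cup I_Y$, and turn the loops into a class ending at a new node. The result has line graph $H_Y-I_Y$ and no more classes than $M$.

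Thus $H_Y$ is $t$-colorable, and so is the graph $H_Z$ defined symmetrically. The colorings can be matched on the clique $X$. This contradiction proves the claim.

\smallskip
Let $u,v$ be the nodes of largest and second largest degree, and put $f(a)=t-d(a)$. By the claim and Lemma~\ref{lem:three}, distinct nodes $a,b\ne u$ satisfy
\begin{equation}\label{eq:deg}
d(a)+d(b)/2\lesssim t,\qquad\text{and hence}\qquad f(a)+f(b)\gtrsim 2t/3 .
\end{equation}

\step{Case 1:} Every edge meets $u$ or $v$.

Then $d(u),d(v)\gtrsim t$ and $\mu(uv)\lesssim0$. By \eqref{eq:deg}, all other degrees are $O(\varepsilon t)$. Put $U=E(u)\setminus E(v)$ and take a $t$-coloring $\psi$ of $H-U$. Let $I'$ be the set of vertices of $H-U$ whose color occurs on $I$ or on the class $uv$. Then $|I'|\lesssim0$, and the other vertices of $H-U$ form a clique $V'\subseteq E(v)$. Let $X$ be a minimum vertex cover of the edges between $I'$ and $V'$, and put $V''=V'\setminus X$.

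By K\H{o}nig's theorem, $X\cap I'$ can be matched into $V''$. So we obtain a minor of $H$ by deleting $V''$, making $X$ a clique, and identifying the vertices of $X$ that have the same color. The vertices of $U$ remain bisimplicial, and there are $O(\varepsilon t)$ others. Lemma~\ref{lem:small} therefore gives a coloring of $H-V''$ that uses as many colors on $X$ as $\psi$ does.

Under $\psi$ no color of the clique $V''$ occurs on $X$. Hence we can choose $|V''|$ colors that are absent from $X$ in the new coloring. The only other neighbors of $V''$ lie in the clique $U$, and the bipartite graph between $U$ and $V''$ has maximum degree $O(\varepsilon t)$. So each vertex of $V''$ is denied $O(\varepsilon t)$ of the chosen colors, and each chosen color is denied to $O(\varepsilon t)$ vertices. Hall's theorem completes the coloring, a contradiction.

\step{Case 2:} Some edge avoids $u$ and $v$.

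This edge has at least $t$ neighbors in $H$, so the third largest degree is $\gtrsim t/2$. By \eqref{eq:deg}, $f(a)\gtrsim t/4$ for all $a\ne u$.

Let $x=ab$ be any edge avoiding $u$. Color $H-x$ and discard all color classes that meet $I$. The remaining edges together with $x$ form a multigraph to which (E) applies. In it, each node $c$ misses $f(c)+O(\varepsilon t)$ colors. Every color missing at $a$ appears at $b$. If they all appear on the class $bu$, then
\begin{equation}\label{eq:fan}
\mu(bu)\gtrsim f(a).
\end{equation}

Otherwise one of them appears on an edge $bc$ with $c\notin\{a,u\}$. By (E) and \eqref{eq:deg}, each of $f(a),f(b),f(c)$ is $t/3+O(\varepsilon t)$, and all but $O(\varepsilon t)$ colors are missing somewhere in $A=\{a,b,c\}$. No edge with such a color joins $A$ to a fourth node $c'\ne u$. Indeed, by (E) the four nodes would miss disjoint sets of colors, contrary to \eqref{eq:deg}. (For an edge $ac'$, first move the color of $bc$ to $x$ and use the path $c,b,a,c'$.) So only $O(\varepsilon t)$ edges leave $A$ for nodes other than $u$. Call such a triple \emph{closed}.

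Suppose that a closed triple $A$ exists. By the claim it sends $\gtrsim2t/3$ edges to $u$, so $e(A)\lesssim2t/3$. An edge avoiding $A\cup\{u\}$ would give $\gtrsim2t/3$ further edges at $u$. This follows either from \eqref{eq:fan} at both of its ends, or from the claim applied to the cut around $A'\setminus A$, where $A'$ is a closed triple containing the edge. As $d(u)\le t$, there is no such edge, and $|E(M)|\lesssim5t/3$.

If no closed triple exists, then \eqref{eq:fan} always holds. So at most four nodes are incident with edges avoiding $u$. By \eqref{eq:deg} and \eqref{eq:fan}, each is incident with $\lesssim t/3$ such edges. Again $|E(M)|\lesssim5t/3$. For small $\varepsilon$ this contradicts $|E(M)|\gtrsim2t$.
\end{proof}

\subsection{Pieces, hubs and rungs}

From now on $G$ has genus at most $g$, and $N[\,\cdot\,]$ denotes the closed neighborhood in $G$. In this subsection implied constants depend only on $g$.

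\begin{lemma}\label{lem:dom}
For $W\subseteq V(G)$ and $d>0$ there is a set $Z$ of size $O(|W|/d)$ such that $N[Z]$ contains every vertex of degree at least $d$ in $G^2[W]$.
\end{lemma}
\begin{proof}
Delete vertices outside $W$ as long as $G^2[W]$ is unchanged. Each remaining vertex outside $W$ is the only common neighbor of some pair in $W$. These pairs are distinct edges of a minor of $G$, so $O(|W|)$ vertices remain. Orient the edges with out-degrees at most a constant $c\ge1$. Let $Z$ consist of the vertices of degree at least $d/(4c)$ and the vertices at which at least $d/4$ directed paths of length two end. Then $|Z|=O(|W|/d)$.

Let $x\notin N[Z]$. Fewer than $d/4$ vertices $y$ are reached from $x$ in each of the following four ways: by an edge; by a path $xvy$ with $x\to v$; by such a path with $v\to y$; and by such a path with $y\to v\to x$.
\end{proof}

\begin{lemma}\label{lem:profile}
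Let $\emptyset\ne W\subseteq N[Z]$. For $x\in W$ choose an \emph{owner} $o(x)\in Z\cap N[x]$, with $o(x)=x$ if $x\in Z$. There is $Z'\supseteq Z$ with $|Z'|=O(|Z|)$ such that the sets
\[
\pi(x)=(N[x]\cap Z')\cup\{o(y): xy\in E(G^2[W]),\ N[x]\cap N[y]\cap Z'=\emptyset\}
\]
for $x\in W$ have the following properties:
\begin{itemize}
\item[\rm(a)] only $O(|Z|)$ vertices have $|\pi(x)|\ge3$;
\item[\rm(b)] only $O(|Z|)$ distinct pairs occur as $\pi(x)$;
\item[\rm(c)] $\sum_{x\in J}|\pi(x)|=O(|J|+|Z|)$ for every $J\subseteq W$.
\end{itemize}
\end{lemma}
\begin{proof}
We use a random contraction. Suppose that every vertex has a list of at most two members of a set $Z^*$. Call a path of length at most three from $v$ to $z\in Z^*\setminus\{v\}$ \emph{good} if $z$ is in the list of each of its vertices other than $v$. Independently and uniformly, give every vertex a label from its list or leave it blank. For each $z$ labelled $z$, contract the component of vertices labelled $z$ that contains it. The edges between blank vertices and contracted sets form a bipartite graph of genus at most $g$.

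Take up to three good paths from $v$, disjoint apart from $v$. With probability at least $3^{-10}$ they all become edges of this graph. Taking expectations in Euler's formula gives three bounds. Only $O(|Z^*|)$ vertices have three such paths. Any set of vertices having two such paths each, to pairwise distinct pairs, has size $O(|Z^*|)$. Finally, good paths join only $O(|J|+|Z^*|)$ pairs $(v,z)$ with $v\in J$.

Put $\Omega(v)=\{o(x):x\in N[v]\cap W\}$ and $Z'=Z\cup\{v:|\Omega(v)|\ge3\}$. The lists $\{o(x)\}$ for $x\in W$ and $\{z\}$ for $z\in Z$ show that $|Z'|=O(|Z|)$.

Now take $Z^*=Z'$. Give $v\notin Z'$ the list $\Omega(v)$, and give $z\in Z'$ the list consisting of itself and its owner, if any. Each $x\in W$ has a good path to every $z\in\pi(x)\setminus\{x\}$. It is either an edge, or lies in a sequence $x,v,y,z$ with $z=o(y)\notin N[x]$, where $y$ is as in the definition of $\pi(x)$ and $v\in N[x]\cap N[y]$. In the latter case $v\notin Z'$, $\Omega(v)=\{o(x),z\}$ and $y\notin N[x]\cap Z'$. It follows that for $x\notin Z'$ these paths are disjoint apart from $x$. The three bounds give (a)--(c).
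\end{proof}

Let $\lambda\in(0,1/10)$ be a constant, to be fixed after Lemma~\ref{lem:structure}.

\begin{definition}
\emph{Let $Y,S,X$ be disjoint subsets of $V(G)$, and let $\sim$ be an equivalence relation on $K=S\cup X$ under which the vertices of $S$ are pairwise inequivalent. Let $F$ be obtained from $G^2[Y\cup K]$ by making $K$ a clique. A $t$-coloring is \emph{admissible} if every edge meeting $Y$ has differently colored ends, and two vertices of $K$ have the same color exactly when they are equivalent. We call $(Y,S,X,\sim)$ a \emph{piece} if
\begin{itemize}
\item[(a)] $|X|\le\lambda t$;
\item[(b)] $S=\emptyset$, or some vertex $u_0$ has $S\subseteq N[u_0]$ and $Y\cap N[u_0]=\emptyset$;
\item[(c)] $F$ has no $K_{t+1}$-minor and no admissible coloring.
\end{itemize}}
\end{definition}

Suppose that Theorem~\ref{thm:main} is false. Then for infinitely many $t$ some graph $G$ of genus at most $g$ has a piece with $K=\emptyset$. For each such $t$, fix a piece with $n=|V(F)|$ minimum. Then $F-y$ has an admissible coloring for every $y\in Y$. We assume that $t$ is large and put
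\[
\nu=\lambda t+n/t .
\]

\begin{lemma}\label{lem:structure}
There are a spanning subgraph $H$ of $F$ with no admissible coloring, a set $J$, and a multigraph $M$ with $H-J=L(M)$, such that the following hold.
\begin{itemize}
\item[\rm(a)] $K$ is a clique of $H$. The set $J$ has size $O(\nu)$ and contains all vertices equivalent to a vertex of $X$. The multigraph $M$ has genus at most $g$ and $O(\nu)$ nodes and classes.
\item[\rm(b)] Each node is either a vertex of $G$, called a \emph{hub}, or has a hub as its only neighbor. If $S\ne\emptyset$, then $u_0$ is a hub. For a hub $a$, the set $U(a)=N[a]\cap V(H)$ is a clique of $H$, and $U(a)\setminus J=E(a)$.
\item[\rm(c)] All vertices outside $J$, and both ends of every edge of $F$ missing from $H$, are bisimplicial in $H$. If $a$ is a hub and $x\in E(a)\cap Y$, then the neighbors of $x$ outside $U(a)$ form a clique.
\item[\rm(d)] Each node $a$ has a set $I(a)\subseteq J$ of \emph{attached} vertices, with $\sum_a|I(a)|=O(\nu)$. If an edge $ab$ of $M$ lies in $Y$, its neighbors in $J$ belong to $I(a)\cup I(b)$. For a hub $a$ we have $U(a)\cap J\subseteq I(a)$.
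\end{itemize}
\end{lemma}
\begin{proof}
Put $W=V(F)$. Every vertex of $Y$ has degree at least $t$, so by Lemma~\ref{lem:dom} some $O(n/t)$ vertices dominate $Y$ in $G$. Add $u_0$ (if $S\ne\emptyset$) and all vertices equivalent to a vertex of $X$. This gives a set of size $O(\nu)$ dominating $W$. Apply Lemma~\ref{lem:profile} to it, obtaining $Z_1$ and $\pi_1$. Let $J_1$ consist of $W\cap Z_1$ and the vertices with $|\pi_1(x)|\ge3$.

A \emph{rung} is an edge $xy$ of $F-J_1$ with $N[x]\cap N[y]\cap Z_1=\emptyset$. Put
\[
P_{ab}=\{x\in W\setminus J_1:\ \pi_1(x)=\{a,b\},\ x\notin N[b]\}.
\]
Every rung joins $P_{ab}$ to $P_{ba}$ for one of $O(\nu)$ pairs $\{a,b\}$. Let $j_{ab}$ be the number of $v\in J_1$ with $o(v)=b$ and $a\in\pi_1(v)$. Then $\sum j_{ab}=O(\nu)$. Delete rungs from $F$ one at a time, as long as the result has no admissible coloring. Call the final graph $H_0$.

\step{Claim:} If $xy$ is a rung of $H_0$ with $x\in P_{ab}$, then $r(x)+r(y)+j_{ab}>|P_{ab}|$, where $r$ counts incident rungs in $H_0$.

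Write $P=P_{ab}$. Let $A=K$ if $a=u_0$, and $A=N[a]\cap W$ otherwise. Then $A$ is a clique containing $P$, and every neighbor of $P$ outside $A$ lies in the clique $N[b]\cap W$. Take an admissible coloring $\psi$ of $H_0-xy$; necessarily $\psi(x)=\psi(y)$.

We cannot repair $\psi$ by recoloring $P$. By Hall's theorem, some $P^*\subseteq P$ has fewer than $|P^*|$ available colors in total. Every vertex of $P$ other than $x$ can keep its color. Hence $x\in P^*$, and $\psi(y)$ is available to no vertex of $P^*$. This color occurs neither on $A\setminus P$ nor on $(N[b]\cap W)\setminus\{y\}$. So $y$ is adjacent to all of $P^*$, and $r(y)\ge|P^*|$. Also, more than $t-|P^*|$ colors are unavailable to $x$, which has at most $t-|P|+r(x)+j_{ab}$ neighbors outside $P$. The claim follows.

\smallskip
Consider each pair, named so that $|P_{ab}|\ge|P_{ba}|$. If $|P_{ab}|\le3j_{ab}$, put $P_{ab}\cup P_{ba}$ into a set $J_2$; thus $|J_2|=O(\nu)$. Otherwise every rung of $H_0$ for this pair has an end with at least $|P_{ab}|/3$ rungs. By Lemma~\ref{lem:dom}, applied to $P_{ab}\cup P_{ba}$ in $G-Z_1$, these ends are dominated by $O(1)$ vertices outside $Z_1$. Add these vertices to $Z_1$, for all pairs, and apply Lemma~\ref{lem:profile} again. We obtain a set of $O(\nu)$ hubs and new sets $\pi(x)$.

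Let $J$ consist of $J_1\cup J_2$, the hubs in $W$, and the vertices with $|\pi(x)|\ge3$. Obtain $H$ from $F$ by deleting the edges of $F-J$ whose ends have no common neighbor among the hubs. Every deleted edge is a rung. No rung of $H_0-J$ is deleted: one of its ends $x$ is adjacent to two hubs, these make up $\pi(x)$, and so the other end is adjacent to one of them. Thus $H\supseteq H_0$ has no admissible coloring.

Each $x\in W\setminus J$ is adjacent in $G$ to one or two hubs. Regard $x$ as an edge between its two hubs, or between its only hub $a$ and an auxiliary node $a'$. This defines $M$, and (a) and (b) hold. The neighbors of $x$ in $G^2[W]$ lie in the at most two cliques $U(a)$ with $a\in\pi(x)$. This gives (c), using $K$ in place of $U(u_0)$ when $x\in S$. For (d), take $I(a)=\{v\in J:a\in\pi(v)\}$.
\end{proof}

If $n\le\lambda t^2$, then $\nu\le2\lambda t$. Fix $\lambda$ so small that in this case $|J|$ and the number of classes are at most $\varepsilon t$. Identifying equivalent vertices in the clique $K$ then gives a minor of $H$ to which Lemma~\ref{lem:near} applies. This yields an admissible coloring, a contradiction. Therefore $n>\lambda t^2$, and $|E(M)|=\Theta(\nu t)$.

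Henceforth implied constants may depend on $\lambda$. We move three kinds of edges from $M$ to $J$, attaching each to its ends: the edges at $u_0$, the edges at $O(\sqrt\nu)$ nodes given by (G), and then one edge of each odd class. Now \emph{$M$ is planar, its classes are even, and $E(M)\subseteq Y$}. Since $\nu\ge\lambda t$, Lemma~\ref{lem:structure} remains true with the bound $O(\nu\sqrt t)$ for $|J|$ and $\sum_a|I(a)|$. Every vertex of $Y$ has degree at least $t$ in $H$, so each edge $ab$ of $M$ satisfies
\begin{equation}\label{eq:mindeg}
d(a)+d(b)-\mu(ab)\ge t-|I(a)|-|I(b)| .
\end{equation}

\subsection{Disjoint paths between cliques}

\begin{lemma}\label{lem:link}
Let $Q_1,Q_2$ be cliques of $H$ and let $k\le\min\{|Q_1|,|Q_2|,\lambda t\}$.
\begin{itemize}
\item[\rm(a)] There are $k$ disjoint paths from $Q_1$ to $Q_2$ in $H$.
\item[\rm(b)] Let $z$ be a hub with $d(z)\ge k$ and $|I(z)|\le k/3$. If $Q_1$ and $Q_2$ avoid $U(z)$, then they are joined by $k/3$ disjoint paths in $H-U(z)$.
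\end{itemize}
\end{lemma}
\begin{proof}
If a statement fails, we find disjoint sets $Y',S',X'$, not covering $V(H)$, that satisfy conditions (a) and (b) of a piece and have the following properties:
\begin{itemize}
\item $Y'\ne\emptyset$, $Y'\cup S'\subseteq Y$, and $S'$ is a clique of $H$;
\item all neighbors of $Y'$ in $H-Y'$ lie in $K'=S'\cup X'$;
\item contractions in $H-Y'$ turn $K'$ into a clique.
\end{itemize}
This suffices. Take an admissible coloring of $H-Y'$, and call two vertices of $K'$ equivalent if they have the same color. An admissible coloring for $(Y',S',X')$ would, after permuting colors, extend it to $H$. So we have a smaller piece, a contradiction.

(a) Let $X'$ be a minimum separator, with $|X'|<k$. Let $C_i$ be the component of $H-X'$ that meets $Q_i$. We may assume that $C_1$ avoids the clique $K$. Take $Y'=C_1$ and $S'=\emptyset$, and link $X'$ to $Q_2$.

(b) Let $X_0$ be a minimum separator in $H-U(z)$, with $|X_0|<k/3$. Let $C_i$ be the component of $H-U(z)-X_0$ that meets $Q_i$, where again $C_1$ avoids $K$. Take $Y'=C_1$ and $X'=X_0\cup(U(z)\cap J)$, and let $S'$ be the set of members of $E(z)$ with a neighbor in $C_1$.

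By (a) there are $k$ disjoint paths from $Q_2$ to $E(z)$, and more than $k/3$ of them avoid $X'$. These run in $C_2$ until their last vertices, which lie outside $S'$ by Lemma~\ref{lem:structure}(c). Also, $X_0$ is linked to the clique $Q_2$ through $C_2$. A set of fewer than $|X_0|$ vertices misses a path of each of these two families. So by Menger's theorem, $X_0$ is linked to $E(z)\setminus S'$ through $C_2$. Contracting these paths makes $K'$ a clique.
\end{proof}

From now on $t\to\infty$ along our sequence of pieces, and we pass to subsequences freely.

\begin{lemma}\label{lem:behind}
Let $Z\subseteq V(H)$ with $|Z|=o(t)$, and let $D$ be a union of components of $H-Z$ that avoids some clique of size $\lambda t$. Then $|D|=o(t)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:link}(a), every clique meeting $D$ has at most $|Z|$ vertices. Hence $|D\cap K|=o(t)$ and no vertex of $W=D\cap Y$ is bisimplicial. So $H[W]=G^2[W]$. If $W\ne\emptyset$, this graph has minimum degree at least $t/2$. By Lemma~\ref{lem:dom}, some set $N[v]\cap W$ then has $\Omega(t)$ vertices. This set is a clique, a contradiction.
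\end{proof}

\subsection{A typical region and its limit}

Let $m=m(t)$ tend to infinity slowly, and apply Lemma~\ref{lem:regions}. There are $O(\nu/m)$ regions, and $o(\nu t)$ edges join different regions. Choose a node $v$ with probability proportional to its degree, and let $R$ be its region. A given node is chosen with probability $O(1/\nu)$, and a given region with probability $O(m/\nu)$. So $|R|$ has expectation $O(m)$, and $\sum_{a\in R}|I(a)|$ has expectation $O(m\sqrt t)$. Also $d(v)=\Omega(t)$ with probability at least $9/10$.

Let $A_k(v)$ be the set of nodes reached from $v$ in at most $k$ steps along classes of size at least $t/k$. Each node lies in $A_k(v)$ for at most $(k+1)^k$ choices of $v$. So in expectation $A_k(v)$ is incident with $O_k(1)$ classes and with $o(t)$ edges between regions. Apply Markov's inequality, with failure probabilities that have a small sum over all $k$. We can thus fix $v$ such that all the above bounds hold, for every fixed $k$. If $m$ grows slowly enough, then
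\begin{equation}\label{eq:R}
\sum_{a\in R}|I(a)|=o(t)\qquad\text{and}\qquad C(|R|)=o(t),
\end{equation}
where $C$ is the function in Lemma~\ref{lem:weights}.

Explore outwards from $v$ along classes of size $\Omega(t)$, passing to a diagonal subsequence. We obtain a connected, locally finite graph $\Gamma$ with at least one edge and with the following properties.
\begin{itemize}
\item Each node $a$ of $\Gamma$ is a node of $R$ for all large $t$, and $d(a)/t\to\bar d(a)$.
\item Each edge $ab$ of $\Gamma$ is a class with $\mu(ab)/t\to\bar\mu(ab)>0$.
\item At each node of $\Gamma$, all but $o(t)$ edges of $M$ belong to classes of $\Gamma$.
\end{itemize}
We call $\bar d$ and $\bar\mu$ \emph{loads}. Asymptotic statements below may depend on finitely many fixed nodes of $\Gamma$. By \eqref{eq:mindeg}, every edge of $\Gamma$ has an end of load at least $1/2$.

The graph $\Gamma$ is infinite. Indeed, only $o(\nu)$ nodes have $|I(a)|\ge t/10$, so by \eqref{eq:mindeg} the number of nodes of degree at least $t/3$ tends to infinity. If $\Gamma$ were finite, then $o(t)$ vertices of $H$ would separate its classes from the star of such a node, contrary to Lemma~\ref{lem:behind}. In particular, $\Gamma$ has infinitely many nodes of load at least $1/2$.

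\subsection{Nodes and triangles of large load}

\begin{lemma}\label{lem:trees}
There is $\delta>0$, depending only on $\lambda$, with the following property. Let $z$ be a hub in $\Gamma$ with $\bar d(z)\ge1/2$, and let $\cN$ be a nonempty set of its neighbors in $\Gamma$. Then
\[
\sum_{a\in\cN}\bar\mu(za)+\beta\le1,\qquad\text{where}\quad
\beta=\min\Big\{\delta,\ \min_{a\in\cN}\big(\bar d(a)-\bar\mu(za)\big)\Big\}.
\]
\end{lemma}
\begin{proof}
We find $(\beta-o(1))t$ disjoint connected sets in $H-U(z)$, each containing an edge at every node of $\cN$. Together with the single edges between $z$ and $\cN$ they form a clique minor, which proves the lemma.

Put $\kappa=\lambda/10$, $\theta=\kappa^2/10^4$, $q_0=100/\kappa$ and $\delta=\theta/(100q_0)$. For $a\in R\setminus\{z\}$ let $Q_a=E(a)\setminus E(z)$. Call $a$ \emph{big} if $|Q_a|\ge\kappa t$, and \emph{small} otherwise. There are at least two big nodes. Call $a$ \emph{tiny} if it is a neighbor of $z$ in $\Gamma$ with $\bar d(a)-\bar\mu(za)<\theta$.

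\step{Claim 1:} No edge joins two small nodes $a,b$.

Otherwise \eqref{eq:mindeg} gives $\mu(za)+\mu(zb)\ge(1-2\kappa-o(1))t$. The edges inside $\{z,a,b\}$ then form a clique of $H$ with at most $(4\kappa+o(1))t$ neighbors. This contradicts Lemma~\ref{lem:link}(a).

\smallskip
Delete $z$ and the tiny nodes from $M[R]$, and keep the components that contain a big node. Partition their nodes into connected sets $R_1,\dots,R_q$, each containing a big node, with at most $\theta tq$ edges between different sets. Choose $q$ maximum. Then any two big nodes of $R_i$ are joined by $\theta t$ edge-disjoint paths in $M[R_i]$, since otherwise a minimum cut would split $R_i$ further.

Call a tiny node \emph{shared} if it is adjacent to two of the sets $R_i$. It is also adjacent to $z$. Contracting each $R_i$ and using planarity, we see that at most $2q$ nodes are shared. Obtain $H'$ from $H-U(z)$ by deleting the vertices attached to $R$, the edges at shared nodes, and the $o(t)$ edges that leave $R$ from tiny nodes.

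\step{Claim 2:} We have $q\le q_0$. For big nodes $a,b$, the graph $H'$ has $\kappa t/4$ disjoint paths from $Q_a$ to $Q_b$.

By Lemma~\ref{lem:link}(b) there are $\kappa t/3$ such paths in $H-U(z)$. Let $R_i^+$ consist of $R_i$ and its unshared tiny neighbors. If $q\ge2$, then by \eqref{eq:R} at least $(\kappa/3-o(1))t$ edges of $M-z$ leave each $R_i^+$. Summing and using Claim 1,
\[
q(\kappa/3-o(1))t\le2\theta tq+2\theta tq+24t .
\]
So $q\le q_0$. Hence at most $(2q_0\theta+o(1))t=(\kappa/50+o(1))t$ vertices were deleted to form $H'$, and the claim follows.

\smallskip
Let $T_i$ be the set of vertices of $H'$ that are edges with a big end in $R_i$. Choose a big node $a_i\in R_i$, and for $i\ge2$ choose disjoint sets $D_i\subseteq Q_{a_i}\cap V(H')$ of size $\delta t$. By Claim 2 and Menger's theorem, $\bigcup_iD_i$ is linked to $Q_{a_1}$ in $H'$. Grouping the paths, we obtain $\delta t$ disjoint connected sets, each meeting every $T_i$. (If $q=1$, this step and the next are not needed.)

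Inside each of these sets choose $q-1$ \emph{links} as follows. Start with $A=\{1\}$. Take a shortest path from $\bigcup_{i\in A}T_i$ to $\bigcup_{i\notin A}T_i$, add to $A$ an index that it reaches, and repeat. Only the ends of a link lie in $\bigcup_iT_i$, so all links together use at most $2q_0\delta t$ edges with a big end. No link contains an edge at a tiny node. Indeed, such an edge lies in exactly one $T_i$, and all its neighbors in $H'$ lie in that $T_i$.

Split every class into two equal halves and delete the edges used by links. We have $\theta/2-2q_0\delta\ge26\delta$. So by (D), the first halves contain $\delta t$ edge-disjoint trees in each $M[R_i]$ through all its big nodes. Combine one tree for each $i$ with one family of links. This gives $\delta t$ disjoint connected sets in $H-U(z)$, each containing an edge at every big node.

A tiny node of $\cN$ still has $(\beta-o(1))t$ unused edges to big nodes. Any other small node of $\cN$ has at least $\delta t$ such edges in the second halves. We finish by adding one such edge, for each small node of $\cN$, to each of $(\beta-o(1))t$ of our sets.
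\end{proof}

\begin{lemma}\label{lem:tight}
Every node of $\Gamma$ has load less than $1$.
\end{lemma}
\begin{proof}
Otherwise some hub $z$ has load $1$. Let $\cN$ be the set of its neighbors $a$ in $\Gamma$ with $\bar d(a)>\bar\mu(za)$. Let $S'$ be the set of edges from $z$ to $\cN$, and $P$ the set of edges from $z$ to its other neighbors in $\Gamma$. Lemma~\ref{lem:trees}, applied to all neighbors of $z$, shows that $|P|=\Omega(t)$.

The set $T$ of neighbors of $P$ outside $P\cup S'$ has size $o(t)$. Choose a clique $Q$ of size $t/3$ avoiding $U(z)\cup T$. Let $X'$ be a minimum set separating $T$ from $Q$ in $H-P-S'$, so $|X'|=o(t)$. Let $D$ be the union of the components of $H-P-S'-X'$ that meet $T$. All neighbors of $P\cup D$ outside this set lie in $S'\cup X'$.

For $a\in\cN$ put $Q_a=E(a)\setminus E(z)$. By Lemma~\ref{lem:link}(b) there are $\Omega(t)$ disjoint paths from $Q_a$ to $Q$ in $H-U(z)$. Most of them avoid $X'$ and hence $D$. By Lemma~\ref{lem:structure}(c), it follows that no vertex of $D\setminus U(z)$ has a neighbor in $S'$. So $D\setminus T$ is a union of components of $H-(T\cup X')$, and $|D|=o(t)$ by Lemma~\ref{lem:behind}.

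Link $X'$ to $Q$ by induced paths in $H-P-D-S'$. Each path has at most two vertices in any clique. So we can choose disjoint sets $D_a\subseteq Q_a$ of size $|X'|$, for $a\in\cN$, that avoid these paths. A set of $o(t)$ vertices separating $X'\cup\bigcup_aD_a$ from $Q$ in this graph must contain every $D_a$ and must meet every path. Hence $X'\cup\bigcup_aD_a$ is linked to $Q$. Give each vertex of $X'$ its own path of this linkage and one path from each $D_a$. Contracting these sets makes $S'\cup X'$ a clique.

Take an admissible coloring $\psi$ of $H-P$. In $H[P\cup D\cup S'\cup X']$ make $S'\cup X'$ a clique. Then identify equally colored vertices within $S'\cup X'$, and also within the part of $K$ that is present. The result is a minor of $H$ with at most $t+o(t)$ vertices, in which the vertices of $P$ are bisimplicial. By Lemma~\ref{lem:small} it has a $t$-coloring. Permute its colors to agree with $\psi$ on $S'\cup X'$, and use it on $P\cup D$. If $K$ meets $D$, then $K\subseteq D\cup X'$. So we obtain an admissible coloring of $H$, a contradiction.
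\end{proof}

\begin{lemma}\label{lem:triangle}
The classes spanned by any three nodes of $\Gamma$ have total load less than $1$.
\end{lemma}
\begin{proof}
Suppose that $\{a,b,c\}$ spans a set $T$ of $t-o(t)$ edges. By Lemma~\ref{lem:tight} all three classes have positive load, so all three nodes are hubs. Choose a clique $Q$ of $t/3$ edges avoiding these nodes.

By Lemma~\ref{lem:link}(a) and \eqref{eq:R}, the graph $H-T$ has $\Omega(t)$ disjoint paths to $Q$ from one of the three stars, say $E(a)$. Apply Lemma~\ref{lem:link}(b) with $z=a$ to the class $bc$ and $Q$. It gives the same conclusion for a second star, say $E(b)$. Since $Q$ is a clique, Menger's theorem gives $\Omega(t)$ disjoint paths from $E(a)$ to $E(b)$ in $H-T$. These paths and the single members of $T$ form a clique minor of order greater than $t$, a contradiction.
\end{proof}

\subsection{Finale}

Fix a class $a_0b_0$ of $\Gamma$ and an edge $x$ in it. Let $\psi$ be an admissible coloring of $H-x$. Put $\gamma=\min\{\delta,\bar\mu(a_0b_0)\}$ and $\ell=\lceil50/\gamma\rceil+2$. Let $\cB$ be the finite set of nodes within distance $(\ell+1)^2$ of $a_0$ in $\Gamma$.

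\step{Step 1: Setting classes aside.}
Suppose that the classes remaining at some hub $z\in\cB\setminus\{a_0,b_0\}$ have total load $\sigma>1-\gamma$. By Lemma~\ref{lem:trees}, one of them, say $za$, satisfies
\[
\bar d(a)-\bar\mu(za)\le1-\sigma<\gamma .
\]
In particular $a\notin\{a_0,b_0\}$. Set this class aside, and repeat as long as possible. Let $E_1,\dots,E_r$ be the classes set aside, in order. Now every node of $\cB\setminus\{a_0,b_0\}$ has remaining load at most $1-\gamma$. (For a node that is not a hub, consider its only neighbor.)

Let $N_j$ be the union of the classes of $\Gamma$ that meet an end of $E_j$, other than $E_1,\dots,E_{j-1}$. Then $|N_j|\le t+o(t)$ and $x\notin N_j$.

\step{Step 2: Fixing a few colors.}
Let $\Pi_0$ consist of the vertices attached to $R$ and the edges outside the classes of $\Gamma$ that meet $\cB$ or a neighbor of $\cB$ in $\Gamma$. Then $|\Pi_0|=o(t)$. For $j=1,\dots,r$, obtain $\Pi_j$ from $\Pi_{j-1}$ by adding $o(t)$ members of $N_j$ so that
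\begin{equation}\label{eq:pin}
|\psi(\Pi_j)|+|N_j\setminus\Pi_j|\le t .
\end{equation}
This is possible because the left side starts at no more than $t+o(t)$. While it exceeds $t$, we can lower it by adding an edge whose color is already present, or two edges of the same color. Put $\Pi=\Pi_r$ and $E^*=(E_1\cup\dots\cup E_r)\setminus\Pi$.

Every admissible coloring of $H-E^*$ that agrees with $\psi$ on $\Pi$ extends to $H$. Indeed, color $E^*$ greedily in the order $E_r,\dots,E_1$. When an edge of $E_j$ is reached, it belongs to $N_j\setminus\Pi_j$ and its colored neighbors lie in $\Pi_j\cup N_j$. So by \eqref{eq:pin} a color is free. Hence $H-E^*$ has no such coloring.

\step{Step 3: A weight function.}
Call the $t-o(t)$ colors outside $\psi(\Pi)$ \emph{active}. Let $M^*$ consist of $x$ and the edges of $M[R]-E^*$ with active colors. For an active color $c$, let $M_c$ be the matching of color $c$ in $M^*$. Let $B_c$ be the set of nodes of $R$ incident with an edge of color $c$ that leaves $R$. Then $\sum_c|B_c|\le24t$. No $B_c$ meets $\cB$, and every edge of $M^*$ that meets $\cB$ belongs to a class of $\Gamma$.

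By Step 2, $M^*$ cannot be edge-colored with the active colors so that each color $c$ avoids $B_c$. Let $w$ be given by Lemma~\ref{lem:weights}. By \eqref{eq:R}, there are $t-o(t)$ \emph{optimal} colors $c$, for which $M_c$ has maximum weight among matchings avoiding $B_c$.

\step{Step 4: The positive edges connected to $x$ stay in $\cB$.}
Apply (F) to $M^*$ and $w$. For an optimal color $c$, choose an unrestricted matching $M_c'$ of maximum weight that differs from $M_c$ in as few edges as possible. Every component of the symmetric difference meets $B_c$. Otherwise both matchings could be switched on that component, so its two halves would have equal weight, contrary to the choice of $M_c'$. The components are therefore at most $|B_c|$ paths. Hence $M_c$ misses at most $2|B_c|$ nodes covered by $M_c'$.

Summed over the optimal colors, essential nodes are thus missed at most $48t$ times, and the nodes of any one blossom at most $49t$ times. By Step 1, each node of $\cB\setminus\{a_0,b_0\}$ is missed by at least $(\gamma-o(1))t$ optimal colors. So $\cB$ contains at most $\ell$ essential nodes, and at most $\ell$ nodes of any blossom.

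Consider a path in $\cB$ whose edges have positive weight. Deleting its essential nodes leaves at most $\ell+1$ subpaths. Each is a single node or lies in one maximal blossom. So the path has at most $\ell+\ell(\ell+1)<(\ell+1)^2$ nodes. Let $M^+$ be the component containing $x$ of the multigraph formed by the edges of positive weight. It follows that all nodes of $M^+$ lie in $\cB$.

\step{Step 5: The contradiction.}
No set $B_c$ meets $M^+$. So for every optimal color $c$, the restriction of $M_c$ to $M^+$ is a matching of maximum weight in $M^+$. Apply (F) to $M^+$. Since $w(x)>0$, there is an essential node or a blossom.

An essential node would have degree $t-o(t)$, contrary to Lemma~\ref{lem:tight}. A blossom $A\subseteq\cB$ would satisfy $e(A)\ge t(|A|-1)/2-o(t)$. But $\cB$ is finite, so by Lemma~\ref{lem:triangle} there is a constant $\rho>0$ such that any three of its nodes span at most $(1-\rho)t$ edges. This contradicts Lemma~\ref{lem:odd} for $M[\cB]$, and completes the proof of Theorem~\ref{thm:main}.

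\section{Proof of Corollary \ref{cor:planar}}\label{sec:cor}

Take $k_0$ from Theorem~\ref{thm:main} with $g=0$. The theorem applies directly to map graphs. It also gives $\chi(G^2)\le\max\{\eta(G^2),k_0\}$ for every planar graph $G$. Finally, closed neighborhoods of $G$ are cliques of $G^2$. So $\Delta(G)\ge k_0$ implies $\chi(G^2)>k_0$, and hence $\eta(G^2)\ge\chi(G^2)$.

\section{Concluding remarks}

We have not proved Hadwiger's conjecture for the squares of all planar graphs. By Theorem~\ref{thm:main} and \cite{RST}, a counterexample would satisfy $7\le\chi(G^2)<k_0$. Our proof passes to a limit and gives no explicit value of $k_0$. It also does not control the shape of the branch sets, whereas the theorem of \cite{CIZ} covers $2$-trees of every maximum degree and gives branch sets that induce paths.

It would be interesting to find the least $k$ for which the conjecture fails for the square of some $k$-tree. This number is finite by Theorem~\ref{thm:ktree} and is at least $3$ by \cite{CIZ}. For $k=3$, Corollary~\ref{cor:planar} settles the planar $3$-trees of large maximum degree.

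\end{document}
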